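\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\n}{\mathbb{N}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\ff}{\mathbb{F}_2}
\newcommand{\az}{A^{\mathbb{Z}}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\bl}{{\ast}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Fut}{\mathrm{Fut}}
\newcommand{\Cyl}{\mathrm{Cyl}}
\newcommand{\src}{\mathrm{src}}
\newcommand{\tgt}{\mathrm{tgt}}

\begin{document}

\title[Undecidability of being a limit set]{It is undecidable whether a sofic shift is the limit set of a cellular automaton}
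\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The limit set of a one-dimensional cellular automaton consists of the configurations that can appear arbitrarily late, and the automaton is stable if it reaches this set in finite time. Stable limit sets are sofic, and a long-standing problem asks which sofic shifts occur. We show that the problem has no effective answer. No algorithm separates the sofic shifts that are stable limit sets from those that are not the limit set of any cellular automaton, even among factors of full shifts. We also refute the two candidate characterizations. A certain factor of the full $3$-shift is not a limit set, so the necessary conditions of Maass are not sufficient. Some stable limit set is not weakly conjugate to a shift of finite type, contrary to a conjecture of Ballier, Guillon and Kari. Finally, it is undecidable whether one mixing sofic shift factors onto another one of the same entropy.
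\end{abstract}

\maketitle

\section*{Introduction}

The long-term behavior of a cellular automaton (CA) $F:\az\to\az$ takes place on its \emph{limit set} $\Omega_F=\bigcap_k F^k(\az)$. The automaton is \emph{stable} if $\Omega_F=F^k(\az)$ for some $k$. Very little about the limit set can be read from the local rule. Kari \cite{Kari94} proved that every nontrivial property of $\Omega_F$ is undecidable. Di Lena and Margara \cite{DM09} proved the same for every nonempty property of the system $(\Omega_F,F)$ that forces stability. They also recall a more basic problem, on which these theorems are silent: \emph{which subshifts are limit sets?}

The stable case of this problem is the subject of Section 16 of Boyle's list \cite{Boyle08}. A stable limit set is a factor of a full shift, so it is a mixing sofic shift with a receptive fixed point. Maass \cite{Maass95} proved that these conditions are sufficient for shifts of almost finite type, and left the general case open. His constructions produce shifts that are \emph{weakly conjugate} to a shift of finite type, meaning that each of the two shifts factors onto the other. Ballier, Guillon and Kari \cite[Conjecture 1]{BGK11} conjectured that every stable limit set has this property. Ballier \cite{Ballier} characterized the limit sets of the stable CA that are right-closing or right-continuing almost everywhere, and his results confirm the conjecture for those automata.

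We prove that no decidable characterization exists. Given a finite labelled graph presenting a factor of a full shift, one cannot decide whether this shift is the limit set of a stable CA, nor whether it is the limit set of any CA (Theorem \ref{main}). In contrast with \cite{Kari94,DM09}, the input is just a regular language. The shifts we use are obtained from shifts of finite type by allowing a blank symbol to be inserted anywhere.

The proof has three further consequences. First, the conditions of Maass are not sufficient, even if unstable CA are allowed. In a sequence over $\{1,2,3\}$, replace by a blank each letter that equals its predecessor. The resulting factor of the full $3$-shift is not a limit set (Corollary \ref{hexagon}). Second, the conjecture of \cite{BGK11} is false (Corollary \ref{bgk}). Third, the existence of a factor map, or of a weak conjugacy, between one-dimensional mixing sofic shifts of equal entropy is undecidable (Corollary \ref{list}). For unequal entropies, necessary and sufficient conditions for a factor map were given by Krieger \cite{Krieger}.

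The underlying idea is topological. A bipartite graph records which letters may stand at the two ends of a long run of blanks. We fill in its squares, in the spirit of Dowker \cite{Dowker}. A CA having the shift as its limit set must eventually contract every loop of this complex. On the other hand, a count modulo $2$ shows that an onto map cannot contract a certain distinguished loop if that loop survives in a finite $2$-group. If instead the loop is null-homotopic, we turn a null-homotopy into a stable CA. The count is related to Nasu's core matrix \cite{Nasu85}. The construction of factor maps from dimension groups and markers adapts methods of Boyle, Marcus and Trow \cite{BMT} and of Ashley \cite{Ashley91,Ashley93}. We prove the versions that we need.

Section \ref{prelim} collects the background. Section \ref{negative} contains the obstruction to being a limit set, and Section \ref{maps} contains the tools for building factor maps. The main theorem is proved in Section \ref{results}. We close with some remarks in Section \ref{conclusions}.

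\section{Preliminaries}\label{prelim}

\subsection{Symbolic Dynamics}
We use the terminology of \cite{LM95}. The shift map is $\sigma$, the language of a subshift $X$ is $\LL(X)$, and SFT stands for shift of finite type. An irreducible sofic shift has a unique measure of maximal entropy, which is the image of the Parry measure of any irreducible right-resolving presentation. A factor map between irreducible sofic shifts of equal entropy is finite-to-one and preserves these measures. We need the following form of the theory of magic words \cite[Section 9.1]{LM95}.

\begin{lemma}\label{magic}
Let $H$ be an irreducible labelled graph presenting $Y$, with finite-to-one labelling. There are a word $u^-u^+\in\LL(Y)$, a vertex $s$ and a set of vertices $S$ with the following property. If a word $z$ begins with $u^+$ and ends with $u^-$, then the number of paths labelled $z$ from $s$ to $S$ is $1$ if $u^-zu^+\in\LL(Y)$, and $0$ otherwise.
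\end{lemma}
\begin{proof}
Let $S$ be the set of vertices at which a path labelled $u^-u^+$ can be after reading $u^-$. Choose $u^-u^+\in\LL(Y)$ so that $|S|$ is minimal, and take any $s\in S$. Let $Z$ be the $S\times S$ matrix counting the paths labelled $z$. If $Z\ne0$ then $u^-zu^+\in\LL(Y)$. Conversely, if $u^-zu^+\in\LL(Y)$ then, by minimality, $Z$ has no zero row and no zero column. A finite-to-one labelling has no diamonds, so all powers of $Z$ are $0$--$1$ matrices. Hence $Z$ is a permutation matrix.
\end{proof}

The next statement is Krieger's marker lemma, with the markers translated in time so that they depend only on the past.

\begin{lemma}[{\cite[Section 2]{Boyle83}, \cite[Section 10.1]{LM95}}]\label{marker}
Let $X$ be a subshift and $\ell\ge2$. One can mark times in the points $x\in X$, by a shift-invariant rule that looks at a bounded part of $x_{(-\infty,i)}$ to decide on time $i$, so that the following hold. Marked times are at least $\ell$ apart. For each $L$, every sufficiently long interval without marks contains an interval of length $L$ on which $x$ has a period smaller than $\ell$.
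\end{lemma}

Let $G$ be a primitive graph with adjacency matrix $P$ and spectral radius $\lambda>1$. Its \emph{dimension module} $D(G)$ is the $\z[t,t^{-1}]$-module generated by the vertices, with relations $v=t\sum_{v\to w}w$, the sum being over the edges leaving $v$. As a group it is the direct limit of the integer row vectors under $P$, so it is torsion-free \cite[Section 7.5]{LM95}. The right Perron eigenvector gives a homomorphism $\nu:D(G)\to\mathbb R$ with $\nu(tg)=\nu(g)/\lambda$, and this identity determines $\nu$ up to a scalar. We write $g>0$ if $\nu(g)>0$, and $g\ge0$ if $g>0$ or $g=0$.

Let $\Fut(v)$ be the space of infinite paths starting at $v$. The cylinder defined by a path of length $k$ from $v$ to $w$ has \emph{class} $t^kw$. By additivity, every clopen set $U\subseteq\Fut(v)$ has a class $[U]$. An \emph{exchange of degree $m$ and depth $K$} is an injective map, defined on a union of cylinders of length $K$, of the form $sz\mapsto s'z$. Here $|s|=K$, and $s'$ is a path of length $K+m$ that depends only on $s$ and ends at the same vertex. The depth can always be increased. For large $k$, a positive element is $t^k$ times a positive combination of vertices. This gives two standard facts.
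\begin{itemize}
\item[(D1)] If $[U]=g_1+\dots+g_k$ with all $g_i>0$, then $U$ has a partition into clopen sets of classes $g_1,\dots,g_k$.
\item[(D2)] If $[U']=t^m[U]$, then some exchange of degree $m$ maps $U$ onto $U'$.
\end{itemize}

\subsection{Cellular Automata}
A CA is a continuous map $F:\az\to\az$ commuting with $\sigma$. It is given by a local rule of some finite radius. We have $F(\Omega_F)=\Omega_F$. By compactness, a word that occurs in $F^k(\az)$ for infinitely many $k$ belongs to $\LL(\Omega_F)$. A subshift $X$ \emph{is a limit set} if $X=\Omega_F$ for some CA $F$, whose alphabet may be larger than that of $X$. It is a \emph{stable limit set} if $F$ can be chosen stable.

\section{Sofic shifts that are not limit sets}\label{negative}

Let $M$ be a $0$--$1$ matrix with set of rows $R$ and set of columns $C$, without zero rows or columns. We regard $M$ as a bipartite graph and write $r\sim c$ if $M(r,c)=1$. Let $E$ be a nonnegative integer $C\times R$ matrix, also without zero rows or columns. Consider the alphabet consisting of a \emph{blank} $\bl$ and, for all $c$ and $r$, of $E(c,r)$ letters $e$, called \emph{edges}, with source $\src(e)=c$ and target $\tgt(e)=r$. Let $X(M,E)$ be the set of sequences in which
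\[
\tgt(e)\sim\src(e')\quad\text{for every subword } e\,\bl^m e',\ m\ge0 .
\]
This shift has a right-resolving presentation $G$ with vertex set $R$. There is a loop labelled $\bl$ at each vertex, and $e$ leads to $\tgt(e)$ from each $r\sim\src(e)$. The adjacency matrix is $P=\Id+ME$.

\begin{definition}
We call $X(M,E)$ a \emph{parity shift} if $P=pl$, where $p$ is a column and $l$ is a row of positive integers, the number $n=lp$ is odd, and all entries of $lM$ are even.
\end{definition}

In this case the edge shift of $G$ is conjugate to the full $n$-shift. So a parity shift is a factor of a full shift and has entropy $\log n$. Note also that $PM\equiv0\pmod 2$.

\begin{lemma}\label{parity}
Let $X$ be a parity shift. Every onto endomorphism of $X$ fixes $\bl^\infty$, and $X$ has no SFT factor of equal entropy.
\end{lemma}
\begin{proof}
The measure of maximal entropy is $\mu[w]=lP_wp/n^{|w|+1}$, where $P_w$ counts the paths labelled $w$. Thus $\mu[\bl^k]=n^{-k}$. If $w$ contains an edge, and its first edge has source $c$, then $lP_w$ is divisible by the even number $(lM)_c$. So the measure of a clopen set lies in $2\z[1/n]$ if and only if the set does not contain $\bl^\infty$. Onto endomorphisms preserve $\mu$, and the first claim follows.

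Suppose that $X$ factors onto an edge shift of entropy $\log n$, and that $\bl^\infty$ goes to $a^\infty$. For large $k$ there is a closed path $u\neq a^k$ of length $k$ at the vertex of the loop $a$. The cylinders $[a^k]$ and $[u]$ have the same Parry measure. But exactly one of their preimages contains $\bl^\infty$, a contradiction.
\end{proof}

Assume that the parity shift $X$ is the limit set of a CA $F$. Let $X^-$ be the set of points of $X$ whose last edge is at position $0$, and $X^+$ the set of points whose first edge is at position $0$. The map $F^k|_X$ is finite-to-one, so all its preimages of $\bl^\infty$ are periodic. Therefore, for $x\in X^-$, the point $F^k(x)$ has a last edge. Let $i_k(x)$ be its position and $r_k(x)$ its target. For $y\in X^+$, let $j_k(y)$ be the position and $c_k(y)$ the source of the first edge of $F^k(y)$. These functions are locally constant on the compact sets $X^\pm$.

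\begin{lemma}\label{cone}
There are $k\geq 1$, points $x_r\in X^-$ with $r_0(x_r)=r$ for $r\in R$, points $y_c\in X^+$ with $c_0(y_c)=c$ for $c\in C$, and a pair $r^\circ\sim c^\circ$, such that
\[
r_k(x_r)\sim c^\circ\quad\text{and}\quad r^\circ\sim c_k(y_c)\qquad\text{for all }r\in R,\ c\in C.
\]
\end{lemma}
\begin{proof}
Let $\varrho$ be the radius of $F$. For $x\in X^-$ and $y\in X^+$ put $d_k(x,y)=j_k(y)-i_k(x)$. Let $z_L\in\az$ be the superposition of $x$ and of $y$ moved $L$ places to the right. If $L+d_h>2\varrho$ for all $h\le k$, then $F^k(z_L)$ is the corresponding superposition of $F^k(x)$ and $F^k(y)$. Call $(x,y)$ \emph{valid at time $k$} if $r_k(x)\sim c_k(y)$. Taking $L$ large and using $F(X)\subseteq X$, we see that a valid pair stays valid.

If $(x,y)$ is never valid, then $d_k\to+\infty$. Indeed, otherwise $d_k-\min_{h\le k}d_h$ is bounded along an infinite set of times $k$. For such $k$ take $L=2\varrho+1-\min_{h\le k}d_h$. Then $F^k(z_L)$ contains a word of bounded length that is not in $\LL(X)$. This contradicts $\Omega_F=X$.

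For $r\sim c$ consider the event that position $0$ carries an edge with target $r$, and that the next edge is at position $L$ and has source $c$. Its $\mu$-measure is $\kappa n^{-L}$, with $\kappa=\kappa(r,c)>0$. Given this event, the parts of the point on $(-\infty,0]$ and on $[L,\infty)$ are independent, by the Markov property. The law of the first depends only on $r$, and the law of the second only on $c$. Choose all the $x_r$ and $y_c$ independently with these laws.

Fix $k$ and $d$, and let $L$ be large. Split the part of the above event where $d_k\ge d$ according to the value $i$ of $i_k$, and apply $\sigma^i$ to each piece. The resulting sets are disjoint, since their long runs start at different places. The map $F^k$ sends all of them into the cylinder of $\bl^{L+d-1}$ at position $1$. As $F$ preserves $\mu$, we get
\[
\operatorname{Prob}\big(d_k(x_r,y_c)\ge d\big)\le \kappa^{-1}n^{1-d}\qquad(r\sim c).
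\]
So we can fix $d$ such that, for every $k$, with probability at least $1/2$,
\begin{equation}\label{short}
d_k(x_r,y_c)<d\quad\text{for all }r\sim c .
\end{equation}
By Fatou's lemma, some choice of the points satisfies \eqref{short} for infinitely many $k$. Take such a $k$ so large that every pair $(x_r,y_c)$, $r\in R$, $c\in C$, is valid at time $k$ or has $d_k\ge d$.

Let $r'$ maximize $i_k(x_r)$ and let $c'$ minimize $j_k(y_c)$. Every row and every column has a neighbor, so \eqref{short} gives $d_k(x_{r'},y_c)<d$ and $d_k(x_r,y_{c'})<d$ for all $r,c$. All these pairs are therefore valid at time $k$. Put $r^\circ=r_k(x_{r'})$ and $c^\circ=c_k(y_{c'})$.
\end{proof}

\begin{definition}
A \emph{flat weighting} of $M$ in a group $\Gamma$ assigns an element $\omega(r,c)\in\Gamma$ to each pair $r\sim c$, in such a way that
\begin{equation}\label{flat}
\omega(r,c)=\omega(r,c')\,\omega(r',c')^{-1}\omega(r',c)
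\end{equation}
whenever the four terms are defined. The \emph{holonomy} of a closed walk $(c_0,r_1,c_1,\dots,r_m,c_m=c_0)$ is $\prod_{i=1}^m\omega(r_i,c_{i-1})^{-1}\omega(r_i,c_i)$. We write $M^\omega$ for the matrix over $\ff[\Gamma]$ obtained by replacing each $1$ of $M$ by its weight.
\end{definition}

\begin{theorem}\label{obstruction}
Suppose that the parity shift $X=X(M,E)$ is a limit set, and let $\omega$ be a flat weighting of $M$ in a finite $2$-group $\Gamma$. Then $M^\omega=M^\omega YM^\omega$ for some matrix $Y$ over $\ff[\Gamma]$.
\end{theorem}
\begin{proof}
Let $f=F^k|_X$, with $k$ as in Lemma \ref{cone}. The \emph{weight} of a pair of consecutive edges $e,e'$ is $\omega(\tgt(e),\src(e'))$. The weight of a word of $\LL(X)$ is the ordered product of the weights of its pairs of consecutive edges.

\smallskip
\emph{Step 1. There are locally constant maps $a,b:X\to\Gamma$ such that, if $z\in X$ and $f(z)$ has consecutive edges at positions $i<j$, then their weight is $a(\sigma^iz)\,b(\sigma^jz)$.}

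The set $f^{-1}(\bl^\infty)$ is a finite union of periodic orbits. By compactness, if $j-i$ is large then $z$ follows one of these orbits $O$ on all of $[i,j]$, except for margins of bounded length. Prolong this periodic stretch forever to the right in $\sigma^iz$, and forever to the left in $\sigma^jz$. We get points $z^-\in f^{-1}(X^-)$ and $z^+\in f^{-1}(X^+)$. It is enough to write the weight, for each $O$, as a product of a locally constant function of $z^-$ and a locally constant function of $z^+$. By compactness this settles all large values of $j-i$. For the remaining values we let $a$ be the weight and put $b=1$.

If $O\ne\{\bl^\infty\}$, then $O$ contains edges. So any $z^-$ and any $z^+$ associated with $O$ can be joined along a long periodic stretch into a point of $X$. Hence all the rows and columns concerned are adjacent, and \eqref{flat}, with fixed $r'$ and $c'$, is the required product.

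If $O=\{\bl^\infty\}$, then $z^-$ and $z^+$ are bounded shifts of points $x\in X^-$ and $y\in X^+$ such that $r=r_0(x)$ and $c=c_0(y)$ are adjacent. The weight is $W(x,y)=\omega(r_k(x),c_k(y))$. Lemma \ref{cone} and \eqref{flat} give $W(x_r,y_c)=a_rb_c$ for suitable $a_r,b_c\in\Gamma$. Using \eqref{flat} again,
\[
W(x,y)=\big(W(x,y_c)W(x_r,y_c)^{-1}a_r\big)\,\big(b_cW(x_r,y_c)^{-1}W(x_r,y)\big).
\]
By flatness, the first factor is the same for all neighbors $c$ of $r$, so it depends only on $x$. Likewise the second depends only on $y$.

\smallskip
\emph{Step 2. For large $m$ we have $(\Id+M^\omega E)^mM^\omega=0$.}

Fix an edge $e$ with target $r$ and an edge $e'$ with source $c$. The $(r,c)$ entry of this matrix is the sum of the weights of the words $ewe'\in\LL(X)$ with $|w|=m$. Label a higher block graph of $G$ by the local rule of $f$, and apply Lemma \ref{magic}. Choose long words $v=u^+\cdots e$ and $v'=e'\cdots u^-$ such that $u^-v$ and $v'u^+$ are in $\LL(X)$. Then $u^-vwv'u^+\in\LL(X)$ if and only if $ewe'\in\LL(X)$. So the words in our sum correspond bijectively to the paths from $s$ to $S$ whose label has the form $vwv'$ with $|w|=m$.

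Since $G$ is right-resolving, these paths correspond to the words $\zeta$ of a certain length that can be read in $G$ from a fixed vertex and satisfy conditions on a prefix and on a suffix. The lengths of this prefix and suffix do not depend on $m$. For the condition of ending in $S$, note that $f(\bl^\infty)=\bl^\infty$. So $\zeta$ has an edge near the position of $e'$, and this edge determines the vertex of $G$ that follows it.

By Step 1, the weight is a product $\gamma_0(\zeta)\cdots\gamma_{m+1}(\zeta)$, where each $\gamma_i(\zeta)\in\Gamma$ depends on a window of $\zeta$ of bounded length. Thus our entry equals
\[
\sum_{J\subseteq\{0,\dots,m+1\}}\ \sum_\zeta\ \prod_{i\in J}\big(\gamma_i(\zeta)-1\big).
\]
The augmentation ideal of $\ff[\Gamma]$ is nilpotent, so only sets $J$ of bounded size contribute. If $m$ is large, then for each such $J$ some position of $\zeta$ lies outside the prefix, the suffix and the windows indexed by $J$. Fix all the other letters. The product does not depend on the letter at that position. The number of letters allowed there is $0$ or $(PM)(r',c')$, where $r'$ is the vertex reached before that position and $c'$ is the source of the next edge. This number is even, so the sum vanishes.

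\smallskip
Finally, $(\Id+M^\omega E)^m=\Id+M^\omega Y$ for some $Y$, and Step 2 gives the theorem.
\end{proof}

We will apply the theorem as follows. Suppose that invertible row and column operations bring $M^\omega$ to the form $\Id\oplus(1+g)$ with $g\in\Gamma$. The conclusion of the theorem gives $(1+g)(1+y(1+g))=0$ for some $y\in\ff[\Gamma]$. The second factor is a unit, so $g=1$. When the graph $M$ is a cycle, elimination along the cycle produces this form, with $g$ the holonomy.

\begin{corollary}\label{hexagon}
Let $X\subseteq\{\bl,1,2,3\}^\z$ be defined by forbidding the words $a\,\bl^m a$, for $a\in\{1,2,3\}$ and $m\ge0$. Then $X$ is a factor of the full $3$-shift, and it is not the limit set of any CA.
\end{corollary}
\begin{proof}
We have $X=X(M,\Id)$, where $M$ is the $3\times3$ matrix with zeros on the diagonal and ones elsewhere. This is a parity shift, with all entries of $p$ and $l$ equal to $1$. The graph $M$ is a hexagon, so every weighting is flat. Take one in the group of order $2$ with nontrivial holonomy.
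\end{proof}

\section{Factor maps between shifts with a blank}\label{maps}

Our next aim is to realize row and column operations on $M$ by factor maps. The intermediate shifts belong to a larger class.

\begin{definition}
A \emph{channel} is a $0$--$1$ matrix $M$ without zero rows or columns, together with permutations $\tau$ of its rows $R$ and of its columns $C$ such that $M(\tau r,\tau c)=M(r,c)$. A \emph{network} $\NN$ with channel $M$ consists of a finite set $V$ of vertices and a finite set of edges. Each edge $e$ has a source in $V\cup C$, a target in $V\cup R$ and a length $|e|\ge1$. Every row must be a target and every column must be a source.

The network is \emph{ample} if the edges from $V$ to $V$ form a strongly connected graph having two loops of length $1$ at some vertex, every row receives an edge from $V$, and every column sends an edge to $V$.
\end{definition}

We spell each edge $e$ as a word of $|e|$ letters of its own. The shift $X(\NN)$ consists of the concatenations of edges and blanks that obey two rules. An edge with target $v\in V$ is immediately followed by an edge with source $v$, and an edge with source $v$ is immediately preceded by one with target $v$. In every other subword $e\,\bl^me'$ we have $\tau^m\tgt(e)\sim\src(e')$. The shifts $X(M,E)$ are the case where $V=\emptyset$, $\tau$ is trivial and all lengths are $1$. Edges with the same source and the same length are called \emph{parallel}.

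The \emph{cover} $G(\NN)$ is the following right-resolving presentation of $X(\NN)$. Its vertices are $V$, $R$ and the interior points of the edges. A blank leads from $r$ to $\tau r$, and an edge with source $c$ can be started at every $r\sim c$. Each non-blank letter determines the vertex that follows it. The cover of an ample network is primitive. For $s\in V\cup C$ put $\beta_s=\sum_{\src(e)=s}t^{|e|}\tgt(e)$. The dimension module $D(\NN)$ of the cover is generated by $V\cup R$, with relations
\begin{equation}\label{relations}
v=\beta_v,\qquad r-t\,\tau r=\sum_{c\sim r}\beta_c .
\end{equation}

Let $U$ be the direct sum of $\q^V$ and the row space of $M$. Targets are vectors of $U$, and sources are linear forms on $U$. Let $\tau$ act as zero on $\q^V$, and define
\[
\chi(\NN)=\det\Big(\Id-t\tau-\sum_e t^{|e|}\,\tgt(e)\otimes\src(e)\ \Big|\ U\Big).
\]
If $P$ is the adjacency matrix of the cover, then
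\[
\det(\Id-tP)=\chi(\NN)\cdot\det\big(\Id-t\tau\mid\{g\in\q^R: gM=0\}\big).
\]
Reading sequences backwards exchanges rows with columns and $\tau$ with $\tau^{-1}$. It preserves ampleness, and it preserves $\chi$ because it replaces $U$ by its dual.

\subsection{A criterion for factor maps}

We begin with a lemma on nested sets. Let $Q\subseteq\Fut(v)$ be nonempty and clopen, in a primitive graph $G$, and let $q\ge1$. In $Q\times\z$, give $U\times\{k\}$ the class $t^{qk}[U]$, and put $\theta(y,k)=(y,k+1)$. A \emph{cut} is a set $H$ that differs from $H_0=Q\times\n$ by compact open sets. Its \emph{relative class} is $\langle H\rangle=[H\setminus H_0]-[H_0\setminus H]$. With $\theta(g)=t^qg-[Q]$, we have $\langle\theta H\rangle=\theta\langle H\rangle$.

\begin{lemma}\label{cuts}
Let $\mathcal G\subseteq D(G)$ be a finite union of $\theta$-orbits, with $\theta(g)<g$ for all $g\in\mathcal G$. There are cuts $H(g)$, $g\in\mathcal G$, such that $\langle H(g)\rangle=g$, $H(\theta g)=\theta H(g)$, and $H(g)\subseteq H(g')$ whenever $g\le g'$.
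\end{lemma}
\begin{proof}
Along each orbit in $\mathcal G$, the value of $\nu$ decreases from $+\infty$ to $-\nu[Q]/(1-\lambda^{-q})$. So there is a cut $H$ between $\theta H_0$ and $H_0$ with $\nu\langle H\rangle\notin\nu(\mathcal G)$. Then $\theta H\subseteq H$, and each orbit has exactly one element $g$ with $\langle\theta H\rangle<g<\langle H\rangle$. The range of $\nu$ is dense. By (D1), there is an increasing chain of cuts from $\theta H$ to $H$ whose values under $\nu$ strictly separate the distinct values $\nu(g)$ of these elements. By (D1) again, we can choose each $H(g)$ between the two appropriate consecutive cuts of the chain. Extend by $\theta$.
\end{proof}

\begin{proposition}\label{criterion}
Let $\NN,\NN'$ be networks whose covers $G,G'$ are primitive and of positive entropy, and assume that $G'$ has a loop. Let $\delta:D(\NN)\to D(\NN')$ be an isomorphism of ordered modules. Let $\rho:R\to R'$ be a map, and let $S(c)\subseteq C'$ be nonempty for $c\in C$. Assume that $\rho$ and $S$ commute with $\tau$, and that the set of neighbors of $\rho(r)$ is the disjoint union of the sets $S(c)$, $c\sim r$. Assume also that there are $g_c\in D(\NN')$ with
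\begin{equation}\label{germ}
\delta(r)-\rho(r)=\sum_{c\sim r}g_c,\qquad
\delta(\beta_c)-\sum_{c'\in S(c)}\beta'_{c'}=g_c-t\,g_{\tau c}
\end{equation}
for all $r\in R$ and $c\in C$. Then $X(\NN)$ factors onto $X(\NN')$.
\end{proposition}
\begin{proof}
We identify the paths of $G'$ that start at a given vertex with their labels.

\smallskip
\emph{Step 1: sets representing $\delta$.} Let $a$ be a loop of $G'$ at a vertex $o$. Apply Lemma \ref{cuts} with $q=1$, $Q=\Fut(o)\setminus a\,\Fut(o)$ and $\mathcal G=\{t^k\delta(v)-o\}$, where $k\in\z$ and $v$ ranges over the vertices of $G$. Read $(y,k)$ as $a^ky$, and let $Z(v)$ be the cut $H(\delta(v)-o)$ together with $a^\infty$.

For $c\in C$, let $B(c)$ be the set of labels of infinite paths of $G'$ that begin with an edge of $\NN'$ with source in $S(c)$. For one column $c$ in each orbit, say of period $q$, apply Lemma \ref{cuts} with $Q=\bigcup_{0\le m<q}\bl^mB(\tau^mc)$, reading $(y,k)$ as $\bl^{qk}y$. Let $\mathcal G$ consist of the orbits of the elements
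\[
g^{(m)}=t^mg_{\tau^mc}-\sum_{0\le i<m}t^i[B(\tau^ic)],\qquad m\ge0 .
\]
The lemma applies because $g^{(m+q)}=\theta g^{(m)}$ and, by \eqref{germ}, $g^{(m)}-g^{(m+1)}=t^m\delta(\beta_{\tau^mc})>0$. Define $H_{\tau^mc}$ by $\bl^mH_{\tau^mc}=H(g^{(m)})$. For every column $c$, the class of $H_c$ relative to $\bigcup_{i\ge0}\bl^iB(\tau^ic)$ is then $g_c$.

These sets may involve boundedly many negative powers of $a$ or $\bl$. To remove them, prefix all the sets by $a^k$ or $\bl^k$, and replace $\delta$ by $t^k\delta$. Here $k$ is a large multiple of the orders of $\tau$ in both channels. We arrive at the following situation.
\begin{itemize}
\item $Z(v)\subseteq\Fut(o)$ is clopen of class $\delta(v)$, and $aZ(w)\subseteq Z(v)$ for each edge $v\to w$ of $G$.
\item $\bl H_{\tau c}\subseteq H_c$, and the difference has class $\delta(\beta_c)$.
\item For $r\in R$, the set $T(r)=\{\bl^\infty\}\cup\bigsqcup_{c\sim r}H_c$ is clopen in $\Fut(\rho(r))$. By \eqref{germ}, its class is $\delta(r)$.
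\end{itemize}
For the vertices $v\notin R$ of $G$ put $T(v)=Z(v)$.

\smallskip
\emph{Step 2: coding rules.} A \emph{rule of length $m$} at a vertex $v$ of $G$ assigns an exchange $j_u:T(w)\to T(v)$ of degree $m$ to each path $u$ of length $m$ from $v$ to a vertex $w$. The images must form a partition of $T(v)$. Using (D1) and (D2), we fix rules of three kinds.

The \emph{standard rule} has length $1$. At a row $r$, it assigns the map $y\mapsto\bl y$ to the blank. For each $c\sim r$, it divides $H_c\setminus\bl H_{\tau c}$ among the first letters of the edges with source $c$, using the same maps for all rows $r\sim c$. At the other vertices it is arbitrary.

For each edge $e:v\to w$ of $G$ there is an \emph{$e$-rule} at $v$, of length $1$. Fix bijective exchanges $\phi_v:T(v)\to Z(v)$ of degree $0$. The $e$-rule has $j_e(y)=\phi_v^{-1}(a\,\phi_w(y))$, and its other maps are arbitrary.

Let $K$ be a common depth of all these maps and of the $\phi_v^{\pm1}$. Their compositions also have depth $K$. Call such a map \emph{constant} if its image lies in a single cylinder of length $K$. A composition with a constant factor is constant. The composition of $K$ standard maps along blanks is constant. So is the composition along any path of $K$ edges, if each edge $e$ uses the $e$-rule, since it has the form $y\mapsto\phi_v^{-1}(a^K\phi_w(y))$.

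The \emph{block rule} has a large length $\ell$, and all its maps are constant and of depth $K$. To construct it, let $s$ range over the paths of length $K$ whose cylinders make up $T(v)$. Partition $\Fut(v)$ into clopen sets $U_s$ of classes $\delta^{-1}[s]$. For large $\ell$, each $U_s$ is a union of cylinders of paths $u$ of length $\ell$. Consider two finite sets: the pairs $(u,s')$, where $u$ is one of these paths, ending at $w$, and $s'$ is a prefix of length $K$ of a point of $T(w)$; and the extensions of $s$ by $\ell$ edges. Count each set according to the terminal vertex in $G'$. The two resulting vectors represent the same element of $D(G')$. When $\ell$ increases by one, both are multiplied by the adjacency matrix of $G'$; for the first vector this follows from the standard rules. So they are equal for large $\ell$. A bijection between the two sets that preserves terminal vertices defines the maps $j_u$.

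\smallskip
\emph{Step 3: the code.} Mark the points of $X(\NN)$ as in Lemma \ref{marker}. Let $x\in X(\NN)$ be the label of a path of $G$. We choose a rule at each time $i$ as follows.
\begin{enumerate}
\item If $i$ is marked and $x_{[i-\ell-K,i)}$ is not all blank, use the block rule on $[i,i+\ell)$. These blocks do not overlap.
\item Outside the blocks, suppose that $x_{[i-\ell,i)}$ is not all blank and that $x_{[i-2\ell,i)}$ has a period smaller than $\ell$. If the letter that would continue its least period labels an edge $e$ leaving the current vertex, use the $e$-rule.
\item In all remaining cases use the standard rule.
\end{enumerate}
The choice depends on a bounded part of the past. In cases (1) and (2), this part determines the current vertex. In case (3), either the preceding letter determines the vertex, or the vertex is a row and the map does not depend on it. So we obtain a sequence of maps $\dots,J_0,J_1,\dots$ on label sequences, each determined locally by $x$.

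Every sufficiently long stretch of these maps has a constant composition. Indeed, a marked time either starts a block or is preceded by $\ell+K$ blanks. In the second case, either a block starts among these blanks or the last $K$ of them use the standard rule. A long stretch without marks contains a long interval of period smaller than $\ell$. After its first $2\ell$ letters, this interval uses only standard maps along blanks, or uses the $e$-rule along each of its edges $e$.

Hence, for large $h$, all points in the image of $J_iJ_{i+1}\cdots J_{i+h}$ have the same prefix $s_i$ of length $K$, and $s_i$ is determined locally by $x$. Write $J_i(s_{i+1}z)=s_io_iz$. The word $o_i$ is as long as the part of $x$ read by $J_i$, and we output it in that place. This defines a sliding block code. The path $s_io_i$ ends where $s_{i+1}$ ends. So the words $o_i$ label a bi-infinite path of $G'$, and the image lies in $X(\NN')$.

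Finally, fix a left-infinite path of $G$ that ends at a vertex $v$, at a time not interior to a block, and let $y\in T(v)$. The rules depend only on the past and their images form partitions. So we can continue the path in such a way that $y$ lies in the image of every $J_0\cdots J_h$. Then $y=s_0o_0o_1\cdots$. Since $T(v)$ is open and $G'$ is irreducible, every word of $X(\NN')$ occurs in the image of the code.
\end{proof}

A \emph{spare} of a channel is a row and a column that are adjacent to each other and to nothing else. We write $M\oplus\Id$ for $M$ together with any set of spares permuted by $\tau$.

\begin{proposition}\label{return}
Let $X(M,E)$ be a parity shift of entropy $\log n$, where $M$ is square and $\det M=\pm2$. If $\NN$ is an ample network with channel $M\oplus\Id$ and $\chi(\NN)=1-nt$, then $X(\NN)$ factors onto $X(M,E)$.
\end{proposition}
\begin{proof}
Both covers satisfy $\det(\Id-tP)=1-nt$. So both dimension modules are finitely generated torsion-free $\z[1/n]$-modules of rank one, with $t=1/n$. Identify both with $\z[1/n]$, preserving the order, and let $\delta$ be the identity.

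In either network put $f_c=\beta_c/(1-t)\in\q$ for the columns $c$ of $M$. By \eqref{relations}, $r=(Mf)_r$ for each row $r$ of $M$. So $f$ belongs to the group $M^{-1}\z[1/n]^R$, in which $\z[1/n]^C$ has index $2$. Extend the vector $l$ by zero to all vertices of the cover. Since $lM$ is even, $lP\equiv l\not\equiv0\pmod2$. Hence the element $\sum_rl_rr=lMf$ is not divisible by $2$ in the dimension module, and therefore $f\notin\z[1/n]^C$.

It follows that the vectors $f$ and $f'$ of the two networks have differences $g_c=f_c-f'_c$ in $\z[1/n]$. On $M$ put $\rho(r)=r$ and $S(c)=\{c\}$. Fix a row $r_0$ of $M$. For a spare with row $k$ and column $y$, put $\rho(k)=r_0$ and $g_y=\delta(k)-r_0$, and let $S(y)$ be the set of neighbors of $r_0$. Then \eqref{germ} holds, and Proposition \ref{criterion} applies.
\end{proof}

\subsection{Operations on channels}

A factor map \emph{keeps} a $\tau$-fixed row $r$ if it fixes $\bl^\infty$, and sends each point having a last edge with target $r$ to a point with the same property. Keeping a fixed column is defined symmetrically, using first edges.

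To \emph{expose} an invariant set $O$ of rows, add a vertex $\hat r$ for each $r\in O$ and redirect to $\hat r$ all edges with target $r$. Then give $\hat r$ an edge of length $1$ to $\tau r$, and a copy of each edge that leaves a column $c\sim r$. This only renames the blank or edge that follows a redirected edge. So it changes the shift and the cover by conjugacies.

\begin{lemma}\label{supply}
Let $\NN$ be ample, let $O$ be an invariant set of rows, and let $k\ge1$. One can compute an ample network with the same channel, the same $\chi$ and a conjugate shift, in which:
\begin{enumerate}
\item each row of $O$ receives exactly one edge, and these edges come from distinct vertices of $V$;
\item each row outside $O$ receives at least $k$ edges from $V$, and at least $k$ edges parallel to each edge into $O$.
\end{enumerate}
The conjugacy keeps all fixed rows and columns, and no edge from $V$ to $V$ is removed.
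\end{lemma}
\begin{proof}
Expose $O$. The network stays ample and satisfies (1). We use two more recodings of an edge $e$ from $v\in V$ to a row $r$. To \emph{delay} $e$, replace it by an edge $e\bl$ to $\tau r$ and by edges $ee'$, one for each edge $e'$ leaving a column $c\sim r$. To \emph{unfold} $e$, replace it by edges $e'e$, one for each edge $e'$ into $v$. In both cases $e'\neq e$, so the replaced words do not overlap. Thus both recodings are conjugacies of the shift and of the cover, and they preserve $\chi$.

Delay all edges into $O$ until they have a large length $L$. Then unfold edges from $V$ to $R\setminus O$ of length smaller than $L$, as long as there are any. Every path of total length $L$ that runs inside $V$ and then takes one edge to a row outside $O$ has become a single edge. By ampleness, the number of such paths with given ends tends to infinity with $L$.
\end{proof}

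\begin{lemma}\label{hide}
Let $\NN$ be ample with channel $M$. Let $\Lambda$ be a set of loops of length $1$ at a vertex $o$ that has at least two other such loops. Let $O$ be a finite shift-invariant subset of $\Lambda^\z$. Then $X(\NN)$ factors onto the shift of a computable ample network with the same $\chi$ and with channel $M\oplus\Id$, whose new spares are permuted like $O$. The map keeps the fixed rows and columns of $M$, and $o$ retains its loops outside $\Lambda$.
\end{lemma}
\begin{proof}
Split $o$ into vertices $o_u$, where $u$ is the longest suffix of the past that lies in $\Lambda^*$ and has length at most $L$. The vertex of the empty word is still called $o$. For large $L$, the orbits in $O$ become disjoint simple cycles through vertices with $|u|=L$. Turn each vertex of these cycles into a spare, and replace the edges of the cycles by blanks. The cover changes by a conjugacy, so $\chi$ is unchanged. Each $o_u$ is reached from $o$ through shorter words and has an edge back to $o$, so the new network is ample.
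\end{proof}

Write $M\rightsquigarrow M'$ if, for every ample network with channel $M$, its shift factors onto the shift of an ample network with channel $M'$ and the same $\chi$. This relation is transitive.

In the next statement, rows are also regarded as $0$--$1$ vectors, and $x<y$ means that $x\le y$ coordinatewise and $x\ne y$. We let $O$ be an orbit of rows. For $r\in O$, we let $z(r)$ denote a row outside $O$ and $b(r)$ a sum of distinct rows outside $O$. Both must depend $\tau$-equivariantly on $r$.

\begin{proposition}\label{moves}
We have $M\rightsquigarrow M'$ in each of the following cases, and in the corresponding cases for columns.
\begin{enumerate}
\item[(a)] \emph{Repetition.} One of the two channels is obtained from the other by repeating rows, along an equivariant surjection between the sets of rows.
\item[(b)] \emph{Addition.} The $0$--$1$ matrix $M'$ is obtained by replacing each $r\in O$ by $r+b(r)$. In this case the construction is computable, and the map keeps all fixed columns and all fixed rows that occur in no $b(r)$.
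\item[(c)] \emph{Release.} Each $r\in O$ equals $y(r)+b(r)$, where $y(r)$ is the unit vector of a column adjacent only to $r$, and $b(r)<z(r)$. In $M'$ the row $r$ is replaced by $y(r)$, so it becomes part of a spare.
\item[(d)] \emph{Subtraction.} We have $b(r)<r<z(r)$ for $r\in O$, and $M$ has an orbit of $|O|$ spares. In $M'$ the row $r$ is replaced by $r-b(r)$, and the spares are unchanged.
\end{enumerate}
\end{proposition}
\begin{proof}
The statements for columns follow by reading sequences backwards.

(a) Identifying equal rows changes neither the shift nor $\chi$. For the converse, use Lemma \ref{supply} with the empty set, and distribute the edges into each row among its copies.

The other cases use a common construction. Let $M,M'$ have the same columns, and sets of rows $R=O_1\sqcup R_0$ and $R'=O_2\sqcup R_0$, with $R_0$ invariant. Let $\delta:\z^R\to\z^{R'}$ be an isomorphism that commutes with $\tau$, fixes $R_0$ and satisfies $\delta(r)M'=rM$. Assume that the rows of $O_2$ have nonnegative coefficients in every $\delta(r)$. Apply Lemma \ref{supply} to $O_1$. For each $r\in O_1$, remove the edge $e$ into $r$. Then add or delete edges parallel to $e$, according to the coefficients of $\delta(r)$. For large $k$ this gives an ample network $\NN'$ with channel $M'$ and the same $\chi$. Extended by the identity on $V$, the map $\delta$ takes each $\beta_s$ to $\beta'_s$. So it induces an isomorphism of dimension modules, which preserves the order since it fixes a vertex. To check \eqref{germ} below, note that \eqref{relations} gives
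\begin{equation}\label{linear}
g-t\,\tau g=\sum_c(gM')_c\,\beta'_c\qquad\text{for all } g\in\z^{R'} .
\end{equation}

(b) Let $r'$ be the new row, and take $\delta(r)=r'-b(r)$. The construction redirects the edge $e$ into $r$ to $r'$, and deletes one parallel edge into each row of $b(r)$. Rename the deleted edges as $e$. This is a factor map, because the neighbors of $r'$ are the neighbors of $r$ and of the rows of $b(r)$.

(c) Let $r'$ be the new row, and take $\delta(r)=r'+b(r)$. Put $\rho(r)=z(r)$ and $g_{y(r)}=r'+b(r)-z(r)$. Let $S(y(r))$ be the support of $z(r)-b(r)$. On all other rows and columns put $\rho(r)=r$, $S(c)=\{c\}$ and $g_c=0$. By \eqref{linear}, Proposition \ref{criterion} applies.

(d) Match $O$ equivariantly with the orbit of spares. We describe the steps for one row $r$, with $b=b(r)$ and with a spare having row $k$ and column $y$. By (a) and (b), replace $k$ by two rows $k_1=y$ and $k_2=y+b$. Next we replace $k_1,k_2$ by the rows $k=y$ and $d=r-b$. For this use the common construction, with
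\[
\delta(k_1)=k+d+b-r,\qquad \delta(k_2)=k+b .
\]
Put $\rho(k_1)=d$, $\rho(k_2)=r$ and $g_y=k+b-r$, and let $S(y)$ be the support of $d$. Treat the other rows and columns as in (c). By \eqref{linear}, Proposition \ref{criterion} applies again.

It remains to remove $r$. Add $k$ to $r$, and then add $d+b$ to $k$. Both rows now equal $y+d+b$, and we identify them by (a). Since $d+b<z(r)$, case (c) turns the resulting row back into the row of a spare.
\end{proof}

\section{Undecidability of being a limit set}\label{results}

Let $B$ be a $0$--$1$ matrix with rows $I$ and columns $J$, without zero rows or columns. \emph{Homotopy} of walks in the graph $B$ is generated by two moves. The first inserts or deletes a backtrack, $(x)\leftrightarrow(x,y,x)$. The second changes one interior vertex, provided that the result is a walk.

A \emph{labelled channel} is a channel $N$ with $\tau$-invariant labels $\bar r\in I$ on its rows and $\bar c\in J$ on its columns, such that $r\sim c$ implies $B(\bar r,\bar c)=1$. Its \emph{cylinder} is the channel
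\[
\Cyl(N)=\quad
\begin{array}{c|ccc}
 & c\in C & j\in J & I^*\\ \hline
r\in R & N & B(\bar r,j) & 0\\
i\in I & B(i,\bar c) & B & \Id\\
J^* & 0 & \Id & 0
\end{array}
\]
where $I^*,J^*$ are copies of $I,J$, and $\tau$ fixes all the new rows and columns. The cylinder is obtained from $N$ and the $|I|+|J|$ fixed spares $(i,i^*)$, $(j^*,j)$ by additions of rows $j^*$ and of columns $i^*$.

Fix a closed walk $\gamma=(j_0,i_1,j_1,\dots,i_m,j_m=j_0)$ in $B$, with $m\ge3$ odd. Let $N_\gamma$ be the cycle $(c_0,r_1,c_1,\dots,r_m,c_0)$, labelled by $\gamma$, with trivial $\tau$. Put $M=\Cyl(N_\gamma)$. Since $m$ is odd, $\det M=\pm\det N_\gamma=\pm2$. Hence $2M^{-1}$ is an integer matrix of rank one modulo $2$. Choose a column $u$ and a row $l$ of positive integers with $ul\equiv2M^{-1}\pmod2$, and put
\[
E=\tfrac12\,ul-M^{-1},\qquad X_\gamma=X(M,E).
\]
We take $u$ and $l$ so large that all entries of $E$ are at least $h+|I|+|J|+5$, where $h$ is the number of zeros of $M$. The vectors $Mu$ and $lM$ are even, and $P=\Id+ME=(Mu/2)\,l$. Moreover $nl=lP\equiv l\pmod 2$, so $n$ is odd. Thus $X_\gamma$ is a parity shift, computable from $B$ and $\gamma$.

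\begin{proposition}\label{no}
If $\gamma$ has nontrivial holonomy for some flat weighting of $B$ in a finite $2$-group, then $X_\gamma$ is not a limit set.
\end{proposition}
\begin{proof}
Extend the labelling to a graph homomorphism $M\to B$. It fixes $I$ and $J$, and sends $i^*$ to a neighbor of $i$ and $j^*$ to a neighbor of $j$. The weighting pulls back to a flat weighting $\omega$ of $M$. Pivoting on the entries $(i,i^*)$ and $(j^*,j)$ reduces $M^\omega$ to $\Id\oplus N_\gamma^\omega$. This reduces further to $\Id\oplus(1+g)$, where $g\ne1$ is the holonomy. Apply Theorem \ref{obstruction} and the remark after it.
\end{proof}

We now build a second shift $Y_\gamma$. Expose one row in the network of $X_\gamma$. Since $E$ is positive, this gives an ample network. It has $\chi=1-nt$, and its vertex has at least $h+|I|+|J|+5$ loops of length $1$. Use Lemma \ref{hide} to create $h+|I|+|J|+1$ fixed spares, leaving at least four loops. For each zero entry $(r,c)$ of $M$ take a new spare $(k,y)$, add the column $y$ to $c$, and then add the row $k$ to $r$. We obtain a computable ample network with $\chi=1-nt$ and with a channel $M_1\oplus\Id$, in which $|I|+|J|+1$ fixed spares remain. In $M_1$, \emph{every row of $M$ is adjacent to every column of $M$}. Let $Y_\gamma$ be the shift of this network. The construction gives a factor map $f:X_\gamma\to Y_\gamma$ that keeps all rows and columns of $M$.

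\begin{lemma}\label{steady}
If $Y_\gamma$ factors onto $X_\gamma$, then $X_\gamma$ is a stable limit set.
\end{lemma}
\begin{proof}
Let $A$ be the alphabet of $X_\gamma$, and let $k$ be large compared with the radius of $f$. Let $\Sigma$ be the SFT of the sequences whose subwords of length $k$ are all in $\LL(X_\gamma)$. The local rule of $f$ is defined on $\Sigma$, and we claim that $f(\Sigma)=Y_\gamma$. It suffices to consider points $x\in\Sigma$ with finitely many edges, as these are dense. Such a point is a superposition of finitely many points of $X_\gamma$, separated by at least $k-1$ blanks. So $f(x)$ is the superposition of their images. Each image begins in a column of $M$ and ends in a row of $M$. These are fixed by $\tau$ and adjacent in $M_1$, so $f(x)\in Y_\gamma$.

Let $\eta$ be the CA that replaces by a blank every letter covered by a subword of length $k$ outside $\LL(X_\gamma)$. In a window of length $k$, the untouched positions form an interval, which carries a word of $\LL(X_\gamma)$. So $\eta(\az)\subseteq\Sigma$. Also $\eta$ is the identity on $X_\gamma$. If $f':Y_\gamma\to X_\gamma$ is a factor map, then $F=f'f\eta$ satisfies $F(\az)=F(X_\gamma)=X_\gamma$.
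\end{proof}

To return from $Y_\gamma$ to $X_\gamma$ we work inside a cylinder, whose rows $I$ and columns $J$ provide the strict upper bounds required by Proposition \ref{moves}.

\begin{lemma}\label{calculus}
Suppose that the labelled channel $N'$ is obtained from the labelled channel $N$ by one of the following operations, or by its analogue for columns:
\begin{enumerate}
\item changing labels of rows;
\item replacing the rows $r$ of an orbit by $r+b(r)$, or by $r-b(r)$, without changing labels;
\item inserting or deleting an orbit of spares of $N$;
\item repeating rows with their labels, or identifying such repetitions.
\end{enumerate}
Then $\Cyl(N)\oplus\Id\rightsquigarrow\Cyl(N')\oplus\Id$, provided that the first $\Id$ contains an orbit of each size that occurs in $N$ or $N'$. An insertion uses up one orbit of $\Id$, and the other operations use up none.
\end{lemma}
\begin{proof}
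In $\Cyl(N)$, each row $r$ of $N$ is strictly smaller than the row $\bar r\in I$. So we can subtract rows $j^*$ until the $R\times J$ block is zero. The resulting channel does not depend on the labels of the rows. In it we can perform (2), again with $z(r)=\bar r$. Adding the appropriate rows $j^*$ then gives $\Cyl(N')$. This proves (1) and (2).

A spare $(k,y)$ is inserted by adding rows $j^*$ to $k$ and columns $i^*$ to $y$. To delete it, first subtract the columns $i^*$ from $y$, using the strictly larger column $\bar y$. Now $y$ is adjacent only to $k$, and we release $k$, using the row $\bar k$. Finally, (4) is a repetition in the cylinder.
\end{proof}

\begin{proposition}\label{yes}
If $\gamma$ is null-homotopic, then $Y_\gamma$ factors onto $X_\gamma$, and so $X_\gamma$ is a stable limit set.
\end{proposition}
\begin{proof}
A null-homotopy may need arbitrarily many spares, while $Y_\gamma$ has only a limited number of fixed points. We therefore perform the homotopy with orbits of a large size $q$. The number of such orbits that we use will not depend on $q$. Since four loops were left, Lemma \ref{hide} provides them when $q$ is large. We will show that, with these spares, $M_1\oplus\Id\rightsquigarrow M\oplus\Id$. Proposition \ref{return} and Lemma \ref{steady} then finish the proof.

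Label all rows of $M_1$ by $i_1$ and all its columns by $j_0$. Pass to $\Cyl(M_1)$ by additions. One fixed spare remains, so from now on we can apply Lemma \ref{calculus} to the labelled channel inside this cylinder. The matrix $M_1$ was obtained from a cycle and from spares by additions. Undo these additions and delete the spares. We reach the cycle $(c_0,r_1,\dots,r_m,c_0)$ with the constant labels $i_1$ and $j_0$. It remains to change these labels into $\gamma$.

Repeat $r_m$ so that it becomes an orbit of $q$ rows. The graph now consists of a fixed path from $c_0$ to $c_{m-1}$, which we call the \emph{stem}, and of $q$ \emph{branches} from $c_{m-1}$ to $c_0$. The branches are permuted cyclically by $\tau$, and all are labelled by the same walk $w$.

\smallskip
\emph{Claim. Without changing the stem, we can replace $w$ by any homotopic walk $w'$ whose length is congruent to that of $w$ modulo $4$.}

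By operation (1), we can change one interior vertex of $w$. We show that we can also append or remove two backtracks at its end. Suppose that each branch ends with $(r,y_1,k_1,y_2,k_2,c_0)$, where the rows $r,k_1,k_2$ have the same label and the columns $y_1,y_2$ have the label $j_0$. Add $k_2$ to $r$ and then subtract $k_1$ from it. Now $r$ is adjacent to $c_0$ instead of $y_1$. Subtract the column $y_1$ from $y_2$, and then subtract all $q$ columns $y_2$ from $c_0$. The pairs $(k_1,y_1)$ and $(k_2,y_2)$ have become spares, and we delete them. All intermediate matrices are labelled channels, and all steps can be reversed.

Now take a homotopy from $w$ to $w'$. By appending backtracks, pad all its walks to a common length congruent to that of $w$ modulo $4$. The change $(x,y,x,x')\to(x,x',x,x')$ moves a backtrack one step along a walk. So consecutive padded walks are connected by changes of one interior vertex. This proves the claim.

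\smallskip
We now draw the stem along $\gamma$. Suppose that, for some $0\le s<m-1$, its labels agree with $\gamma$ up to $c_s$, and that all its later columns have the label $j_s$. Relabel the rows $r_{s+1},\dots,r_{m-1}$ by $i_{s+1}$. By the claim, prefix $w$ with $(j_s,i_{s+1},j_s,i_{s+1},j_s)$. All neighbors of $c_{s+1},\dots,c_{m-1}$ now have the label $i_{s+1}$, so we can relabel these columns by $j_{s+1}$.

After $m-1$ such rounds the stem is labelled $(j_0,i_1,\dots,j_{m-1})$. The closed walk formed by the labels of the stem and by $w$ has only undergone homotopies, so it is still null-homotopic. Since $\gamma$ is null-homotopic too, $w$ is homotopic to $(j_{m-1},i_m,j_0)$. Both walks have length $2$ modulo $4$. Apply the claim once more and identify the $q$ equal rows. The result is $N_\gamma$, whose cylinder is $M$.
\end{proof}

\begin{corollary}\label{bgk}
There is a stable limit set that has no SFT factor of equal entropy. In particular, it is not weakly conjugate to an SFT.
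\end{corollary}
\begin{proof}
Take $B=(1)$ and $m=3$, and apply Proposition \ref{yes} and Lemma \ref{parity}.
\end{proof}

The last ingredient is an inseparability statement of a known type; compare \cite{GL84} for semigroups and \cite{Kh83} for finite nilpotent groups. We derive the form we need from the following theorem of Krsti\'c and McCool \cite[Theorem 3]{KM99}: if $\Lambda$ is a finitely presented unital ring and $k\ge4$, then the Steinberg group $\mathrm{St}_k(\Lambda)$ is finitely presented. Fix disjoint, recursively enumerable, recursively inseparable sets $K_0,K_1\subseteq\n$.

\begin{lemma}\label{group}
There are a matrix $B$ and a computable sequence of closed walks $\gamma_i$ in $B$, of the form considered above, with the following properties. If $i\in K_0$, then $\gamma_i$ is null-homotopic. If $i\in K_1$, then $\gamma_i$ has nontrivial holonomy for some flat weighting of $B$ in a finite $2$-group.
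\end{lemma}
\begin{proof}
Take a deterministic Turing machine with a one-sided tape that halts in state $q_0$ on the inputs in $K_0$ and in state $q_1$ on the inputs in $K_1$. Write its configurations as words with one state letter and an end marker $\#$. Its steps are rewriting rules of the forms $qa\to bq'$, $cqa\to q'cb$ and $q\#\to q\square\#$, where $q$ is not a halting state and $\square$ is the empty tape symbol. Let $w_i$ be the initial word for input $i$. A word with one state letter has at most one successor. So two such words are equal in the monoid presented by the rules if and only if they have a common descendant. No rule shortens a word. Hence, for $i\in K_1$, the class of $w_i$ is finite, and none of its members contains $q_0$.

Let $\Lambda$ be the unital $\ff$-algebra presented by the rules and by $q_0=0$. If $i\in K_0$, then $w_i=0$ in $\Lambda$. If $i\in K_1$, set to zero every word that is not a subword of a member of the class of $w_i$. This gives a finite quotient $\Lambda_i$ of $\Lambda$, in which $w_i\ne0$ and the letters generate a nilpotent ideal $\mathfrak n_i$.

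Sending all letters to $0$ defines a homomorphism $\mathrm{St}_4(\Lambda)\to\mathrm{GL}_4(\ff)$. Its kernel $\pi$ has finite index, so it is finitely presented. It contains the Steinberg generators $x_{12}(w_i)$. We can compute words for them in the generators of $\pi$, using the relations $x_{jk}(ab)=[x_{jh}(a),x_{hk}(b)]$ and Reidemeister--Schreier rewriting. For $i\in K_0$ we have $x_{12}(w_i)=1$. For $i\in K_1$, the group $\pi$ maps to the finite $2$-group of matrices over $\Lambda_i$ that are congruent to the identity modulo $\mathfrak n_i$, and the image of $x_{12}(w_i)$ is nontrivial.

Take a finite connected simplicial complex with fundamental group $\pi$. Let $I$ be its set of simplices, $J$ its set of vertices and $B$ the incidence matrix. A closed edge path representing $x_{12}(w_i)$ gives a walk $\gamma_i$, whose length we adjust by backtracks. If $a,b,c$ lie in a simplex $\Delta$, then any walk $(a,\Delta_1,b,\Delta_2,c)$ is homotopic to $(a,\Delta,b,\Delta,c)$, and hence to $(a,\Delta,c)$. So null-homotopic edge paths give null-homotopic walks. Finally, $B$ is a subgraph of the barycentric subdivision, and its squares are null-homotopic in the complex. So each homomorphism $\pi\to\Gamma$ is the holonomy of a flat weighting of $B$.
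\end{proof}

\begin{theorem}\label{main}
There is a computable sequence of sofic shifts $X_i$, each a factor of a full shift, such that $X_i$ is a stable limit set for $i\in K_0$, and $X_i$ is not the limit set of any CA for $i\in K_1$. Hence, among the sofic factors of full shifts, the stable limit sets are recursively inseparable from the shifts that are not limit sets.
\end{theorem}
\begin{proof}
Put $X_i=X_{\gamma_i}$, with $\gamma_i$ as in Lemma \ref{group}, and apply Propositions \ref{no} and \ref{yes}.
\end{proof}

\begin{corollary}\label{list}
For one-dimensional mixing sofic shifts $X$ and $Y$ of equal entropy, given by labelled graphs, each of the following is undecidable:
\begin{enumerate}
\item whether $X$ is the limit set of a CA;
\item whether $X$ is the limit set of a stable CA;
\item whether $Y$ factors onto $X$;
\item whether $X$ and $Y$ are weakly conjugate.
\end{enumerate}
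\end{corollary}
\begin{proof}
Items (1) and (2) follow from Theorem \ref{main}. For (3) and (4) take $X=X_{\gamma_i}$ and $Y=Y_{\gamma_i}$. Both are mixing of entropy $\log n$, and $X$ always factors onto $Y$. If $i\in K_0$, then $Y$ factors onto $X$ by Proposition \ref{yes}. If $i\in K_1$, then it does not, by Lemma \ref{steady} and Proposition \ref{no}.
\end{proof}

\section{Concluding remarks}\label{conclusions}

Equality of sofic shifts is decidable, so the stable limit sets can be enumerated by trying all CA. By Theorem \ref{main}, there is no computable bound, in terms of a presentation of the shift, on the size of the smallest CA that works together with the time it takes to stabilize. Any characterization of stable limit sets must therefore involve an undecidable condition. This is so even for shifts in which every non-blank letter is synchronizing.

Our arguments depend on the shifts being strictly sofic. They give no information on the equal entropy factor problem for SFTs, nor on the conjugacy problem. Also, the obstruction of Section \ref{negative} applies to stable and unstable automata alike, so it does not help to tell the two classes of limit sets apart.

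\begin{question}
Is every factor of a full shift that is the limit set of some CA also the limit set of a stable CA?
\end{question}

\end{document}
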